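\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\1{\mathbf{1}}
\newcommand\zalpha{\Z\alpha+\Z}
\newcommand\mes{\operatorname{mes}}
\newcommand\bmo{\operatorname{BMO}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem-main}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Riesz bases from simple quasicrystals]
{Riesz bases from simple quasicrystals:\\ a short proof of the Kozma--Lev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 11K38}
\keywords{Riesz bases, Quasicrystals, Discrepancy}

\begin{abstract}
Kozma and Lev determined which simple quasicrystals in $\Z$ yield a Riesz basis
of exponentials on a finite union of intervals. We give a short, self-contained
proof of their theorem by elementary Fourier analysis. It needs neither Avdonin's
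theorem, nor Pavlov's, nor the space $\bmo$, and it shows that the diophantine
condition is necessary on every measurable set.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Riesz bases}
Let $\T=\R/\Z$ and $e(t)=e^{2\pi i t}$. Given $\Lambda\subset\Z$ and a measurable
set $S\subset\T$, consider the operator
\begin{equation}
\label{eq:T}
T:\ell^2(\Lambda)\to L^2(S),\qquad
(Tc)(t)=\sum_{\lambda\in\Lambda}c_\lambda\, e(\lambda t).
\end{equation}
The system $E(\Lambda)=\{e(\lambda t):\lambda\in\Lambda\}$ is a \emph{Riesz basis}
in $L^2(S)$ if $T$ is invertible. Equivalently, both $T^*$ and $T$ are bounded
below. These two conditions are known as \emph{sampling} and \emph{interpolation}.

\subsection{Simple quasicrystals}
Fix an irrational number $\alpha$, and for an interval $I\subset\T$ put
\[
\Lambda(I)=\{n\in\Z : n\alpha\in I\}.
\]
We leave aside the trivial cases and assume that $0<|I|<1$. An interval is
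\emph{semi-closed} if it contains exactly one of its endpoints.

Matei and Meyer \cite{mm-variant,mm-simple} found that the `simple quasicrystal'
$\Lambda(I)$ has the sampling property for all compact $S$ with $\mes S<|I|$, and the
interpolation property for all open $S$ with $\mes S>|I|$. They asked what happens
when $\mes S=|I|$.

\subsection{The critical case}
Kozma and Lev \cite{kl} showed that the answer depends on whether $|I|$ lies in the
group $\zalpha$. The purpose of this paper is to give a simpler proof of both halves
of their result. We state the first half in its general form, \cite[Theorem 3.1]{kl}.

\begin{theorem-main}
\label{thm:yes}
Let $I$ be a semi-closed interval with $|I|\in\zalpha$. Suppose that $\mes S=|I|$
and that, for finitely many intervals $I_j$,
\begin{equation}
\label{eq:comb}
\1_S=\sum_j c_j\1_{I_j},\qquad c_j\in\Z,\quad |I_j|\in\zalpha .
\end{equation}
Then $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$.
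\end{theorem-main}

In particular, \eqref{eq:comb} covers all finite disjoint unions of intervals with
lengths in $\zalpha$.

\begin{theorem-main}
\label{thm:no}
Let $I$ be an interval. If $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$ for some
measurable set $S\subset\T$, then $|I|\in\zalpha$.
\end{theorem-main}

In \cite{kl} this was proved when $S$ is a finite union of intervals. Grepstad and
Lev \cite{gl}, who carried the theory over to several dimensions and to the
non-periodic setting, allow any $S$ whose boundary has measure zero. Our argument
needs no regularity of $S$.

\subsection{Discrepancy}
Let $D(n,S)=\sum_{k=0}^{n-1}\1_S(k\alpha)-n\mes S$. For an interval $S$, this
sequence is bounded exactly when $\mes S\in\zalpha$ (Hecke \cite{hecke}, Kesten
\cite{kesten}). A sequence $\{a_n\}_{n\geq1}$ is in $\bmo$ if there is $M$ such that
\begin{equation}
\label{eq:bmo}
\frac1N\sum_{n=1}^{N}\Big|a_{j+n}-\frac1N\sum_{m=1}^{N}a_{j+m}\Big|\leq M,
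\qquad j\geq0,\ N\geq1 .
\end{equation}
The original proof of Theorem \ref{thm:no} rests on the following strengthening of
Kesten's theorem, \cite[Theorems 3 and 4.5]{kl}.

\begin{theorem-main}
\label{thm:bmo}
If the boundary of $S\subset\T$ has measure zero and $\{D(n,S)\}\in\bmo$, then
$\mes S\in\zalpha$.
\end{theorem-main}

We do not use this result. Since it is of independent interest, we give it a short
proof as well, in Section \ref{sec:bmo}.

\subsection{The proofs and their sources}
The proofs in \cite{kl,gl} first pass to a problem on a single interval, by the
duality principle of Matei and Meyer. Sufficiency is then deduced from Avdonin's
`$1/4$ in the mean' theorem \cite{avdonin}. Necessity is deduced from Pavlov's
characterization of the exponential Riesz bases on an interval \cite{pavlov,hnp},
together with Theorem \ref{thm:bmo}. The latter is obtained in \cite{kl} from the
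John--Nirenberg inequality and a spectral criterion for coboundaries.

Here the whole necessity argument is replaced by one observation (Section
\ref{sec:no}). Put $\beta=|I|$. If $I$ gives a Riesz basis, then so do $[0,\beta)$ and
$(0,\beta]$. When $\beta\notin\zalpha$ these two bases differ by a single element,
which is absurd. The first step is an instance of Beurling's method of weak limits of
translates \cite{beurling}. The closest argument known to us is that of
Ortega-Cerd\`a \cite{oc}, who rules out exponential Riesz bases on balls and triangles
by producing two strictly nested subspaces at a boundary crossing.

For sufficiency (Section \ref{sec:yes}) we use the fact that the hypotheses are
preserved when $I$ and $S$ are replaced by their complements. By a familiar device,
used for instance by Kozma and Nitzan \cite{kn}, a single inequality is then enough.
As in \cite{kl}, we rely on Hecke's identity and on duality. However, only one half of
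the duality is needed, and we get it by averaging in the manner of Calder\'on's
transference \cite{calderon}; a related averaging appears in \cite{oc}. What remains is
a lower bound of Avdonin's type for integer frequencies, which we prove directly. The
idea of damping the exponentials and comparing a Blaschke product with an exponential
function comes from the work of Pavlov, Hru\v{s}\v{c}\"ev and Nikol'skii
\cite{pavlov,hnp}; see \cite{an} for a recent quantitative account. In our situation
it takes only partial fractions and Plancherel's theorem.


\section{Complements, translations and duality}

\subsection{}
Let $\rho(\Lambda,S)=\|T\|^2=\|T^*\|^2$, where $T$ is the operator \eqref{eq:T}.
Functions in $L^2(S)$ are extended by zero to $\T$, so that $T^*f$ is the restriction of
$\widehat f$ to $\Lambda$. Thus $\rho(\Lambda,S)$ is the least constant $\rho\geq0$ in
each of the inequalities
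\begin{align}
\label{eq:rho1}
\int_S|p|^2&\leq\rho\int_\T|p|^2
&&\text{($p$ a trigonometric polynomial with frequencies in $\Lambda$),}\\
\label{eq:rho2}
\sum_{n\in\Lambda}|\widehat f(n)|^2&\leq\rho\int_\T|f|^2
&&(f\in L^2(S)).
\end{align}
We write $\Lambda^c=\Z\setminus\Lambda$ and $S^c=\T\setminus S$. Note that
$\Lambda(I)^c=\Lambda(I^c)$.

\begin{lemma}
\label{lem:criterion}
$E(\Lambda)$ is a Riesz basis in $L^2(S)$ if and only if $\rho(\Lambda,S^c)<1$ and
$\rho(\Lambda^c,S)<1$.
\end{lemma}

\begin{proof}
With $p(t)=\sum c_\lambda e(\lambda t)$, Parseval's identity gives
\[
\|Tc\|^2=\|c\|^2-\int_{S^c}|p|^2,\qquad
\|T^*f\|^2=\|f\|^2-\sum_{n\in\Lambda^c}|\widehat f(n)|^2 .
\]
So the two conditions say that $T$ and $T^*$, respectively, are bounded below.
\end{proof}

\subsection{}
The next lemma lets us move the interval $I$.

\begin{lemma}
\label{lem:move}
Let $I$ and $J$ be intervals of equal length, with $J$ semi-closed. Then
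$\rho(\Lambda(J),S)\leq\rho(\Lambda(I),S)$ for every measurable $S\subset\T$.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial whose frequencies form a finite set $F\subset\Lambda(J)$. As
$J$ omits an endpoint, $F\alpha$ lies in a closed interval strictly shorter than $I$.
The multiples of $\alpha$ are dense in $\T$, so $F\alpha+k\alpha\subset I$ for some
$k\in\Z$. Now apply \eqref{eq:rho1} to $e(kt)p(t)$, which has frequencies in
$\Lambda(I)$ and the same modulus as $p$.
\end{proof}

These two lemmas are all that is needed for Theorem \ref{thm:no}.

\subsection{}
For Theorem \ref{thm:yes} we also need the following form of the Matei--Meyer duality.
Given $S$, put
\[
\Lambda_x=\{j\in\Z: x-j\alpha\in S\},\qquad x\in\T .
\]

\begin{lemma}
\label{lem:duality}
If $S$ is measurable and $J$ is a semi-closed interval, then
\[
\rho(\Lambda(J),S)\leq\sup_{x\in\T}\rho(\Lambda_x,J).
\]
\end{lemma}

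\begin{proof}
Denote the supremum by $r$, and let $f\in L^2(S)$. The polynomial
\[
p_x(t)=\frac1{\sqrt N}\sum_{j=0}^{N-1}f(x-j\alpha)\,e(jt)
\]
has frequencies in $\Lambda_x$, hence $\int_J|p_x|^2\leq r\int_\T|p_x|^2$. Parseval's
identity in the variable $x$ reads
\[
\int_\T|p_x(t)|^2\,dx=\sum_{n\in\Z}|\widehat f(n)|^2K_N(t-n\alpha),
\]
where $K_N(t)=N^{-1}|\sum_{j=0}^{N-1}e(jt)|^2$ is the Fej\'er kernel. Integrating the
inequality with respect to $x$, we therefore get
\[
\sum_{n\in\Z}|\widehat f(n)|^2\int_JK_N(t-n\alpha)\,dt\leq r\int_\T|f|^2 .
\]
The integrals on the left are nonnegative, and they tend to $1$ as $N\to\infty$
whenever $n\alpha$ lies in the interior $J^\circ$ of $J$. By Fatou's lemma and
\eqref{eq:rho2} we have $\rho(\Lambda(J^\circ),S)\leq r$. It remains to apply Lemma
\ref{lem:move} with $I=J^\circ$.
\end{proof}


\section{Sufficiency of the diophantine condition}
\label{sec:yes}

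\subsection{}
In this section we prove Theorem \ref{thm:yes}. We begin with the estimate on a single
interval.

\begin{lemma}
\label{lem:interval}
Let $\Lambda\subset\Z$, $0<\beta<1$ and $C>0$. Suppose that a bounded function
$\Delta:\R\to\R$ satisfies, for all real $a<b$,
\begin{gather}
\label{eq:count}
\#(\Lambda\cap(a,b])=\beta(b-a)+\Delta(b)-\Delta(a),\\
\label{eq:mean}
\Big|\int_a^b\Delta(t)\,dt\Big|\leq\frac{b-a}{30}+C .
\end{gather}
Then $\rho(\Lambda,J)\leq1-\frac14e^{-40\pi C}$ for every interval $J\subset\T$ of
length $1-\beta$.
\end{lemma}

\begin{proof}
Put $y=10C$, and let $P(t)=y/(\pi(y^2+t^2))$ be the Poisson kernel. For
$\Gamma\subset\Lambda$ define
\[
\varphi_\Gamma(s)=\sum_{\lambda\in\Gamma}\int_0^sP(t-\lambda)\,dt,\qquad s\in\R .
\]

We first show that $\varphi_\Lambda(s)$ is uniformly close to $\beta s$. For $s>0$,
Tonelli's theorem and \eqref{eq:count} give
\[
\varphi_\Lambda(s)=\int_\R P(t)\,\#(\Lambda\cap(-t,s-t])\,dt
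=\beta s+(P*\Delta)(s)-(P*\Delta)(0),
\]
and the last expression is obtained in the same way for $s<0$. Writing
$P(t)=\int_{|t|}^\infty|P'(r)|\,dr$ and using \eqref{eq:mean}, we find that
\[
|(P*\Delta)(s)|=\Big|\int_0^\infty|P'(r)|\int_{s-r}^{s+r}\Delta(t)\,dt\,dr\Big|
\leq\frac1{30}\int_\R P+CP(0)=\frac1{30}+\frac1{10\pi}<\frac1{15}.
\]
Consequently
\begin{equation}
\label{eq:phase}
|e(\beta s)-e(\varphi_\Lambda(s))|^2\leq\Big(\frac{4\pi}{15}\Big)^2<\frac34,
\qquad s\in\R .
\end{equation}

Now let $p(t)=\sum c_\lambda e(\lambda t)$ be a polynomial with frequencies in
$\Lambda$. Set $u(t)=p(t)e^{-2\pi yt}$ for $t>0$, and $u(t)=0$ for $t\leq0$. Then
\[
\widehat u(s)=\int_\R u(t)\,e(-st)\,dt
=\frac1{2\pi}\sum_\lambda\frac{c_\lambda}{y+i(s-\lambda)} .
\]
Take a finite set $\Gamma\subset\Lambda$ containing the frequencies of $p$. Since
$\pi^{-1}\arctan(t/y)$ is a primitive of $P$,
\[
e(\varphi_\Gamma(s))=\mathrm{const}\cdot
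\prod_{\lambda\in\Gamma}\frac{y+i(s-\lambda)}{y-i(s-\lambda)} .
\]
The numerators cancel the poles of $\widehat u$. So $e(\varphi_\Gamma)\,\widehat u$ is a
rational function which vanishes at infinity and has at most simple poles, located at
the points $\lambda-iy$. It is thus a linear combination of the fractions
\[
\frac1{y-i(s-\lambda)}=2\pi\int_{-\infty}^0e(\lambda t)\,e^{2\pi yt}\,e(-st)\,dt,
\qquad\lambda\in\Gamma .
\]
In other words $e(\varphi_\Gamma)\,\widehat u=\widehat v$, where $v\in L^2(\R)$ vanishes
on $(0,\infty)$. By Plancherel's theorem,
\[
\int_\beta^\infty|u|^2\leq\int_\R|u(t+\beta)-v(t)|^2\,dt
=\int_\R|e(\beta s)-e(\varphi_\Gamma(s))|^2\,|\widehat u(s)|^2\,ds .
\]
Let $\Gamma$ increase to $\Lambda$. Dominated convergence and \eqref{eq:phase} yield
$\int_\beta^\infty|u|^2\leq\frac34\int_0^\infty|u|^2$, and therefore
\[
\int_0^\beta|p|^2\geq\int_0^\beta|u|^2\geq\frac14\int_0^\infty|u|^2
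\geq\frac14\,e^{-4\pi y}\int_0^1|p|^2 .
\]
By \eqref{eq:rho1}, this is the assertion for $J=[\beta,1)$. Translating $p$ gives it
for every $J$ of the same length.
\end{proof}

\subsection{}
The arithmetic enters through Hecke's identity, as in \cite[Lemma 3.2]{kl}. We write
$\lfloor t\rfloor$ and $\{t\}$ for the integer and fractional parts of $t$.

\begin{lemma}
\label{lem:hecke}
Suppose that $S$ satisfies \eqref{eq:comb}. After a change of $S$ at finitely many
points, there is a Riemann integrable function $g:\T\to\R$ such that
\begin{equation}
\label{eq:cob}
\1_S(x)-\mes S=g(x)-g(x+\alpha)\qquad\text{for all }x\in\T .
\end{equation}
\end{lemma}

\begin{proof}
Replace each $I_j$ by the interval of the form $[a,a+\ell)$ with the same endpoints.
The sum in \eqref{eq:comb} changes at finitely many points and becomes
right-continuous, so it is still an indicator function. By linearity it is enough to
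treat one such interval. If $\ell\in k\alpha+\Z$, then
\[
\1_{[a,a+\ell)}(x)-\ell=\{x-a-k\alpha\}-\{x-a\}.
\]
This equals $g(x)-g(x+\alpha)$, where $g(x)=\sum_{j=1}^{k}\{x-a-j\alpha\}$ if $k\geq0$,
and $g(x)=-\sum_{j=k+1}^{0}\{x-a-j\alpha\}$ if $k<0$.
\end{proof}

We also recall Weyl's theorem: if $g$ is real and Riemann integrable, then
\begin{equation}
\label{eq:weyl}
\lim_{L\to\infty}\frac1L\sum_{j=0}^{L-1}g(x-j\alpha)=\int_\T g
\qquad\text{uniformly in }x .
\end{equation}
For a trigonometric polynomial this follows by summing geometric progressions. A
general $g$ lies between two such polynomials with arbitrarily close integrals.

\begin{proof}[Proof of Theorem \ref{thm:yes}]
Let $\beta=|I|=\mes S$. Take $g$ from Lemma \ref{lem:hecke}, and add a constant to it
so that $\int_\T g=\beta/2$. We check that Lemma \ref{lem:interval} applies to each of
the sets $\Lambda_x$, with
\[
\Delta(t)=g(x-\lfloor t\rfloor\alpha)-\beta\{t\}
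\]
and with a constant $C$ independent of $x$. Summing \eqref{eq:cob} over the points
$x-j\alpha$, $\lfloor a\rfloor<j\leq\lfloor b\rfloor$, gives \eqref{eq:count}. By
\eqref{eq:weyl} there is $L$ such that, for all $x\in\T$ and $m\in\Z$,
\[
\Big|\int_m^{m+L}\Delta(t)\,dt\Big|
=\Big|\sum_{j=m}^{m+L-1}g(x-j\alpha)-\frac{L\beta}2\Big|\leq\frac L{30}.
\]
Any interval $[a,b]$ splits into such blocks and a remainder of measure at most $L+1$.
So \eqref{eq:mean} holds with $C=(L+1)(\sup|g|+1)$.

The interval $I^c$ is semi-closed and has length $1-\beta$. Lemmas \ref{lem:duality}
and \ref{lem:interval} now give
\[
\rho(\Lambda(I^c),S)\leq\sup_{x\in\T}\rho(\Lambda_x,I^c)<1 .
\]
The set $S^c$ has measure $|I^c|$ and satisfies \eqref{eq:cob} with $-g$ in place of
$g$. The same argument, applied to $S^c$ and $I^c$, therefore gives
$\rho(\Lambda(I),S^c)<1$. The theorem follows from Lemma \ref{lem:criterion}.
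\end{proof}


\section{Necessity of the diophantine condition}
\label{sec:no}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose that $E(\Lambda(I))$ is a Riesz basis in $L^2(S)$, and let $J$ be any
semi-closed interval of length $\beta=|I|$. By Lemmas \ref{lem:move} and
\ref{lem:criterion},
\[
\rho(\Lambda(J),S^c)\leq\rho(\Lambda(I),S^c)<1,\qquad
\rho(\Lambda(J^c),S)\leq\rho(\Lambda(I^c),S)<1,
\]
so $E(\Lambda(J))$ is a Riesz basis in $L^2(S)$ as well. Apply this to $J=[0,\beta)$
and to $J=(0,\beta]$. If $\beta\notin\zalpha$, then no point $n\alpha$ equals $\beta$
in $\T$, while $n\alpha=0$ only for $n=0$. Hence
\[
\Lambda([0,\beta))=\Lambda((0,\beta])\cup\{0\},\qquad 0\notin\Lambda((0,\beta]).
\]
This is impossible, since a basis cannot properly contain another basis of the same
space.
\end{proof}


\section{Discrepancy and BMO}
\label{sec:bmo}

In this section we prove Theorem \ref{thm:bmo}. The passage from one orbit to an
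integral over $\T$ is taken from \cite{kl}, and the concluding eigenvalue argument from
\cite{fks,petersen}. In between, we exponentiate a small multiple of the ergodic sums,
a standard device in the theory of cocycles (compare \cite{ms}). This makes the
John--Nirenberg inequality and the spectral measure unnecessary. We use von Neumann's
ergodic theorem: if $U$ is a unitary operator on a Hilbert space, then for each vector
$w$ the averages $N^{-1}\sum_{n=1}^NU^nw$ converge in norm to a vector fixed by $U$.

\begin{proof}[Proof of Theorem \ref{thm:bmo}]
Let $\beta=\mes S$, $f=\1_S-\beta$, and
\[
F_n(x)=\sum_{k=0}^{n-1}f(x+k\alpha),\qquad
\omega_N=\frac1{N^2}\sum_{m,n=1}^N|F_n-F_m| .
\]
For $j\geq0$ we have $F_n(j\alpha)=D(j+n,S)-D(j,S)$, so \eqref{eq:bmo} implies that
$\omega_N(j\alpha)\leq2M$. These points are dense and $\omega_N$ is Riemann integrable,
hence $\int_\T\omega_N\leq2M$.

Fix an integer $q>4\pi M$, and define a unitary operator on $L^2(\T)$ by
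$(Uw)(x)=e(f(x)/q)\,w(x+\alpha)$. The averages
\[
h_N=\frac1N\sum_{n=1}^NU^n1=\frac1N\sum_{n=1}^Ne(F_n/q)
\]
satisfy
\[
1\geq|h_N|^2=\frac1{N^2}\sum_{m,n=1}^N\cos\frac{2\pi(F_n-F_m)}q
\geq1-\frac{2\pi}q\,\omega_N .
\]
Their limit $h$ is therefore a bounded function with $Uh=h$ and
$\|h\|^2\geq1-4\pi M/q>0$. Since $e(f)=e(-\beta)$, the nonzero function $H=h^q$
satisfies $H(x+\alpha)=e(\beta)H(x)$ almost everywhere. Choosing $n$ with
$\widehat H(n)\neq0$, we get $e(n\alpha)=e(\beta)$, that is, $\beta\in\zalpha$.
\end{proof}


\section{Remarks}

\subsection{}
Condition \eqref{eq:comb} was used only to obtain \eqref{eq:cob}. The proof of Theorem
\ref{thm:yes} thus applies to every set $S$ of measure $|I|$ which satisfies
\eqref{eq:cob} with a Riemann integrable $g$. These are bounded remainder sets, for
which the Riesz basis property was established in \cite{gl}.

\subsection{}
Lemma \ref{lem:interval} is not a proof of Avdonin's theorem in general: it gives only
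one of the two required lower bounds, for integer frequencies, and the constant $1/30$
is not sharp. It suffices here because the averages of $\Delta$ tend to zero, and
because complementation in $\Z$ supplies the other bound. This last step is special to
the periodic setting of \cite{kl}, and we do not treat the non-periodic results of
\cite{lev,gl}.


\end{document}
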